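\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\teich}{\mathcal T}
\newcommand{\ml}{\mathcal{ML}}
\newcommand{\mcr}{\mathrm{MCR}}
\newcommand{\hyp}{\mathbb H^2}
\newcommand{\vst}{\mathbf v}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\conv}{conv}

\title[The faces of Thurston's unit tangent spheres]{The faces of Thurston's unit tangent spheres via the first variation of length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bar-Natan, Ohshika and Papadopoulos on the unit sphere of Thurston's norm in a tangent space to the Teichm\"uller space of a closed surface. The faces of this sphere correspond one-to-one to the chain-recurrent geodesic laminations, the exposed faces correspond to the supports of measured laminations, and the extreme points are the stretch vectors along maximal chain-recurrent laminations. The proof rests on an integral formula for the derivative of length along a stretch line and on Straszewicz's theorem. It uses neither harmonic stretch maps nor concatenations of stretch paths.
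\end{abstract}

\maketitle

\section{Introduction}

In \cite{ThM}, Thurston compared two hyperbolic structures on a surface by means of the best Lipschitz constant of a map between them. He obtained an asymmetric Finsler metric on Teichm\"uller space, together with distinguished geodesics, the stretch lines. Their tangent vectors are called stretch vectors. The unit spheres of this metric are far from being strictly convex, and their flat pieces reflect the topology of the surface.

Let $S$ be a closed orientable surface of genus $g\ge2$, and let $x$ be a point of its Teichm\"uller space $\teich(S)$. For a chain-recurrent geodesic lamination $\lambda$, let $F_\lambda\subset T_x\teich(S)$ be the convex hull of the stretch vectors along the maximal chain-recurrent laminations containing $\lambda$. Bar-Natan, Ohshika and Papadopoulos \cite{BOP} showed that $\lambda\mapsto F_\lambda$ is a bijection onto the set of faces of the unit sphere. They also showed that $F_\lambda$ is exposed exactly when $\lambda$ is the support of a measured lamination, and that the extreme points are the stretch vectors along maximal chain-recurrent laminations. We give a new proof of these statements, which are Theorems \ref{face}, \ref{exposed} and \ref{extreme} below.

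The description of the extreme points was conjectured in \cite{HOP}, following the work \cite{DLRT} on the once-punctured torus and the four-punctured sphere. The proof in \cite{BOP}, which builds on \cite{BN}, represents a unit vector by a harmonic stretch ray of Pan and Wolf \cite{PW}. It joins $x$ to the points of this ray by concatenations of stretch paths, using Thurston's theory of ratio-maximising laminations, and then differentiates these concatenations with the help of cataclysm coordinates.

We work in a single tangent space. From Thurston's theory we need only the construction of stretch lines and the fact that every non-zero cotangent vector is the differential of the length of a measured lamination. The argument has three steps.
\begin{enumerate}[(1)]
\item The amount by which a stretch vector fails to stretch a closed geodesic at unit rate is the integral of an explicit non-negative function (Proposition \ref{variation}). By duality, this determines the unit ball and its exposed faces.
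\item Evaluating this integral on closed geodesics which follow $\lambda$ shows that the sets $F_\lambda$ are distinct faces.
\item Straszewicz's theorem, applied to a slice of the ball, shows that there are no other faces.
\end{enumerate}

Several ideas come from earlier work. The continuity of stretch vectors appears in \cite{BOP}, with a different proof, and so does the idea of approximating a face by other faces. Ohshika and Papadopoulos \cite[Proposition 2.10]{OP} deduce from the classification of faces that $F_\lambda$ depends continuously on $\lambda$, extending laminations along train tracks as we do in Lemma \ref{extension}. Here the deduction goes the other way, through a variant of a theorem of Asplund \cite{As}. Other formulae for derivatives of length, in terms of shears, can be found in \cite{Gen}. Our use of a non-negative function vanishing along the stretched leaves is modelled on the sub-actions of Aubry--Mather theory; for related approaches to maximally stretched laminations, see \cite{GK,DGK,DK}.

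In the last section, which is not needed for the three theorems, we also recover the statement on harmonic stretch vectors which is an intermediate step in \cite{BOP}.

\section{Preliminaries}

\subsection{Thurston's norm}
We fix $x\in\teich(S)$, denote by $X$ the corresponding hyperbolic surface, and set $V=T_x\teich(S)$. Let $\ml$ be the space of non-zero measured geodesic laminations. For $m\in\ml$, we denote its support by $|m|$, its length function by $\ell_m$, and the differential of this function at $x$ by $d\ell_m$. Both $\ell_m(x)$ and $d\ell_m$ are continuous in $m$, and weighted simple closed geodesics are dense in $\ml$. Thurston's norm is
\[
\Vert v\Vert=\sup_{m\in\ml}\frac{d\ell_m(v)}{\ell_m(x)}.
\]
We denote its unit ball by $\B_x$ and its unit sphere by $\mathcal S_x$.

\begin{theorem}[{Thurston \cite[Theorem 5.1]{ThM}}]\label{dual}
The map $[m]\mapsto d\ell_m/\ell_m(x)$ embeds the space of projective measured laminations in $V^*$ as the boundary of a convex neighbourhood of the origin.
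\end{theorem}

In particular, $\B_x$ is a compact convex neighbourhood of $0$, and every non-zero linear form on $V$ is equal to $d\ell_m$ for some $m\in\ml$.

\subsection{Geodesic laminations}
General references are \cite{CEG,PH,ThL}. All laminations are geodesic and non-empty. We write $\tilde\lambda$ for the lift of $\lambda$ to $\hyp$, and $\hat\lambda$ for the set of vectors tangent to $\lambda$ in the unit tangent bundle $UX$. We shall use the following standard facts.
\begin{itemize}
\item The space of laminations is compact in the Hausdorff topology, and $\lambda_n\to\lambda$ implies $\hat\lambda_n\to\hat\lambda$.
\item Every lamination contains the support of a measured lamination. If $m_n\to m$ in $\ml$, then every Hausdorff limit of $(|m_n|)$ contains $|m|$.
\item A $C^1$ arc transverse to a lamination meets it in a set of Hausdorff dimension zero \cite{BS}.
\end{itemize}

A lamination is \emph{complete} if its complementary regions are ideal triangles. Every lamination can be completed by adding finitely many non-compact isolated leaves. Suppose that complete laminations $\mu_n$ converge to $\mu$, and let $p\in\hyp\setminus\tilde\mu$. For large $n$, the triangles of $\tilde\mu_n$ containing $p$ contain a fixed disc around $p$, and they converge to the component of $\hyp\setminus\tilde\mu$ containing $p$. Hence $\mu$ is complete.

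A lamination is \emph{chain-recurrent} if it is a Hausdorff limit of multicurves. This is a closed condition. We denote by $\mcr$ the set of laminations which are maximal among the chain-recurrent ones, and by $\mcr(\lambda)$ the set of those which contain $\lambda$.

\begin{lemma}\label{completion}
\begin{enumerate}[(1)]
\item Every chain-recurrent lamination $\lambda$ is contained in a complete chain-recurrent lamination. Hence the elements of $\mcr$ are complete, and $\mcr$ and $\mcr(\lambda)$ are compact and non-empty.
\item If a lamination $\nu$ is contained in every complete lamination containing a lamination $\lambda$, then $\nu\subset\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We recall the argument; compare \cite[Lemma 2.2]{BOP}. By passing to a limit, it suffices to treat a multicurve, and hence a pants decomposition $P$. Take a multicurve meeting each pair of pants in three arcs, one between each pair of boundary components. Its images under high powers of the product of the Dehn twists along $P$ converge to a complete lamination containing $P$.

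(2) Complete $\lambda$ to $\mu$ by finitely many non-compact isolated leaves, so that $\nu\subset\mu$. Let $l$ be one of the added leaves. The complementary region of $\mu\setminus l$ containing $l$ consists of two triangles glued along $l$, or of one triangle with two sides glued. In the first case it is an ideal quadrilateral, and we replace $l$ by the other diagonal. In the second case, since $X$ is orientable and has no cusps, it is an annulus with a closed geodesic at one end and a single spike at the other. We then replace $l$ by the geodesic from the spike which spirals towards the closed geodesic in the opposite direction. In both cases we get a completion of $\lambda$ of which $l$ is not a leaf. Thus $l$ is not a leaf of $\nu$.
\end{proof}

\subsection{Train tracks}
Let $\lambda$ be a lamination and let $\eps>0$ be small. Collapsing a thin neighbourhood of $\lambda$ along short transverse arcs gives a train track $\tau$ with at most $18g$ branches and with the following properties; see \cite[\S8.9]{ThL} and \cite[Chapters 1 and 2]{PH}. We call it an \emph{$\eps$-track} for $\lambda$.
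\begin{enumerate}
\item[(T1)] Every bi-infinite train path is $\eps$-close, in position and direction, to a geodesic. We say that this geodesic is carried by $\tau$ and traverses the branches of the path. All leaves of $\lambda$ are carried, and every branch is traversed by one of them.
\item[(T2)] If $\lambda_n$ converges to a sublamination $\lambda'$ of $\lambda$, then for large $n$ the lamination $\lambda_n$ is carried by $\tau$ and traverses all the branches that $\lambda'$ does.
\item[(T3)] The measured laminations carried by $\tau$ are parametrised continuously by the non-zero systems of non-negative weights satisfying the switch conditions. The branches traversed are those of positive weight, and integral weights give multicurves.
\end{enumerate}

A lamination which is carried by $\tau$ and traverses every branch is $2\eps$-close to $\lambda$. A track with a positive weight system also has a positive integral one. Therefore $\lambda$ is chain-recurrent if and only if its $\eps$-tracks have positive weight systems. In particular, supports of measured laminations are chain-recurrent. By (T2) and addition of weights, so is the union of two chain-recurrent laminations which do not intersect transversely.

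\begin{lemma}\label{extension}
If $m_n\in\ml$ and $|m_n|\to\lambda$, then $\mcr(|m_n|)$ converges to $\mcr(\lambda)$ in the Hausdorff topology on compact subsets of $\mcr$.
\end{lemma}

\begin{proof}
Any limit of laminations $\mu_n\in\mcr(|m_n|)$ lies in $\mcr(\lambda)$. Conversely, let $\mu\in\mcr(\lambda)$. Take an $\eps$-track for $\mu$ and a positive weight system $w$ on it. For large $n$, this track carries $m_n$, with weights $w_n$. For $s>0$, the support of the measured lamination with weights $w_n+sw$ is $2\eps$-close to $\mu$. A Hausdorff limit of these supports as $s\to0$ is chain-recurrent, contains $|m_n|$, and is still $2\eps$-close to $\mu$.

Since $\eps$ is arbitrary, there are chain-recurrent laminations $\nu_n\supset|m_n|$ converging to $\mu$. Choose $\mu_n\in\mcr(\nu_n)$. Every limit of $(\mu_n)$ contains the complete lamination $\mu$, so $\mu_n\to\mu$.
\end{proof}

\subsection{Stretch maps and stretch vectors}
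An ideal triangle is cut by three pairwise tangent horocycles into a compact \emph{core} and three \emph{spikes}. Each spike is isometric to the region $\{0\le\xi\le1,\ \eta\ge1\}$ in the upper half-plane with coordinates $(\xi,\eta)$. We call $b=\log\eta$ the \emph{depth}; the horocyclic arc at depth $b$ has length $e^{-b}$. If $\mu$ is a complete lamination, these arcs fit together into the \emph{horocyclic foliation}. It is defined outside the cores, has $C^1$ leaves, and is orthogonal to $\mu$.

For every $K>0$, Thurston's construction gives a marked hyperbolic surface $X_K$ and a marking-preserving homeomorphism $f_K\colon X\to X_K$; see \cite[\S4 and \S9]{ThM} and \cite{PT}. This map preserves $\mu$ and the horocyclic foliation, and it multiplies arc length on the leaves of $\mu$ by $K$. It is an isometry on each core and is given by
\[
(\xi,\eta)\mapsto(\xi,\eta^K)
\]
on each spike. The path $t\mapsto X_{e^t}$ is the \emph{stretch line} along $\mu$. It is analytic, and $X_1=X$. Its tangent vector at $t=0$ is the \emph{stretch vector} $\vst_x(\mu)$. For a chain-recurrent lamination $\lambda$, we set
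\[
F_\lambda=\conv\{\vst_x(\mu)\mid\mu\in\mcr(\lambda)\}.
\]

\subsection{Convex geometry}
Let $\B\subset V$ be a compact convex neighbourhood of $0$. A \emph{face} of $\B$, or of its boundary sphere, is a non-empty proper convex subset $F\subset\B$ such that every segment in $\B$ with an interior point in $F$ lies in $F$. An \emph{exposed face} is the set where a non-zero linear form attains its maximum on $\B$. Points forming a face, or an exposed face, are called \emph{extreme}, or \emph{exposed}.

Straszewicz's theorem \cite[Theorem 18.6]{Rock} says that every extreme point is a limit of exposed points. We need the following variant of Asplund's extension \cite{As} of this theorem.

\begin{lemma}\label{slice}
For every face $F$ of $\B$, there is a sequence of exposed faces converging to a set $G$ with the following property: if $G$ is a face, then $G=F$.
\end{lemma}

\begin{proof}
Let $v$ be a point in the relative interior of $F$. The affine hull of $F$ misses $0$, so there is a linear subspace $A$ containing $v$ which is complementary to the direction of this affine hull. Then $F\cap A=\{v\}$, hence $v$ is an extreme point of $\B\cap A$. It is therefore a limit of exposed points $v_n$ of $\B\cap A$. By the Hahn--Banach theorem, a linear form exposing $v_n$ extends to $V$ without increasing its maximum. This gives exposed faces $G_n$ of $\B$ with $G_n\cap A=\{v_n\}$. We pass to a subsequence converging to some $G$, which contains $v$.

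Suppose that $G$ is a face. Then $F\subset G$, so the image of $G$ in $V/A$ is a neighbourhood of $0$. The same holds for the convex sets $G_n$ when $n$ is large, and hence $A$ meets the relative interior of $G_n$. As $G_n\cap A$ is a single point, it follows that $\dim G_n\le\dim V/A=\dim F$. Therefore $\dim G\le\dim F$. Thus $v$ is in the relative interior of $G$, and since $F$ is a face, $G\subset F$.
\end{proof}

\section{The first variation of length and convex combinations of stretch vectors}

\subsection{The first variation formula}
Let $\mu$ be a complete lamination. For a unit vector $u$ based in a spike of $\mu$, let $b$ be the depth of its base point, and let $\theta\in[0,\pi/2]$ be the angle between $u$ and the vertical line $\xi=\mathrm{const}$. In the cores we set $b=0$ and $\theta=\pi/2$. In both cases,
\begin{equation}\label{norm}
|df_K(u)|=\bigl|\bigl(K\cos\theta,\ e^{(1-K)b}\sin\theta\bigr)\bigr|,
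\end{equation}
where the right-hand side is a Euclidean norm. The derivative of \eqref{norm} at $K=1$ is $1-q_\mu(u)$, where
\[
q_\mu(u)=(1+b)\sin^2\theta .
\]
We put $q_\mu(u)=0$ if $u$ is based on $\mu$. To obtain a continuous function, we average along the geodesic flow $\phi_s$:
\[
Q_\mu(u)=\int_0^1q_\mu(\phi_su)\,ds\ \ge0 .
\]
A function on $UX$ is integrated over an oriented closed geodesic by evaluating it on the unit tangent vectors.

\begin{proposition}\label{variation}
For complete laminations $\mu$, the following hold.
\begin{enumerate}[(1)]
\item $Q_\mu$ vanishes identically along a geodesic if and only if this geodesic is a leaf of $\mu$.
\item $Q_\mu(u)\le C\,d(u,\hat\mu)$, where $C$ depends only on $X$.
\item $Q_\mu(u)$ is continuous in $(\mu,u)$.
\item For every closed geodesic $c$, simple or not,
\[
\ell_c(x)-d\ell_c(\vst_x(\mu))=\int_cQ_\mu .
\]
\end{enumerate}
\end{proposition}

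\begin{proof}
We work in $\hyp$. Call the part $n\le b\le n+1$ of a spike a \emph{piece of level $n$}, for $n=0,1,\dots$. Pieces and cores have bounded diameter. Modulo $\pi_1(X)$, there are $12g-12$ pieces of each level and $4g-4$ cores. Hence there is a number $N$, depending only on $g$ and on a lower bound for the injectivity radius, such that
\begin{equation}\label{count}
\parbox{0.8\textwidth}{a ball of radius $1$ meets at most $N$ cores and at most $N$ pieces of each level.}
\end{equation}
Along a geodesic in a spike, $\xi$ is monotone and $\sin\theta\,ds=|d\xi|/\eta$. If $\sigma$ is a geodesic segment of length at most $1$ and $\sigma_n$ is its part in the pieces of level $n$, we therefore have
\begin{equation}\label{decay}
\int_{\sigma_n}\sin\theta\,ds\le Ne^{-n}.
\end{equation}
In particular, $Q_\mu$ is bounded independently of $\mu$.

(1) It is clear that $Q_\mu$ vanishes along leaves. Any other geodesic enters a triangle. There, it either crosses a spike in a non-vertical direction or enters the interior of the core. In both cases $q_\mu>0$ on an interval.

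(2) We may assume that $\delta=d(u,\hat\mu)$ is small and positive. The unit segment $\sigma$ issuing from $u$ is then $O(\delta)$-close, in position and direction, to a leaf $l$. Let $p$ be a point of $\sigma$ in a spike. The vertical geodesic through $p$ stays in the triangle for a distance at least $\log2$ on both sides of $p$, so it does not cross $l$ there. It is thus $O(\delta)$-close to $l$ in direction, and $\sin\theta=O(\delta)$ at $p$. By \eqref{decay}, the spikes contribute at most $O(\delta)\sum_n(n+2)Ne^{-n}$ to $Q_\mu(u)$.

A core meets the sides of its triangle only at its three corners, and its boundary is perpendicular to the sides there. So the points of $\sigma$ in a core lie within $O(\delta)$ of these corners. By \eqref{count}, the cores also contribute $O(\delta)$.

(3) Let $(\mu_k,u_k)\to(\mu,u)$. If $u\in\hat\mu$, we apply (2). Otherwise, for almost every $s$, the vector $\phi_su$ is based in the interior of a spike or a core of $\mu$. Since the triangles converge, $q_{\mu_k}(\phi_su_k)\to q_\mu(\phi_su)$ for these $s$. These functions of $s$ are uniformly integrable: by \eqref{decay}, the set where one of them exceeds $n+1$ contributes at most $\sum_{j\ge n}(j+2)Ne^{-j}$. Hence the integrals converge.

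(4) If $c$ is a leaf, both sides vanish. Otherwise $c\cap\mu$ has Hausdorff dimension zero. For $1/2\le K\le2$, set
\[
L(K)=\int_{c\setminus\mu}|df_K(\dot c)|\,ds .
\]
The derivative of \eqref{norm} in $K$ is bounded by $1+be^{b/2}\sin\theta$, which is integrable on $c$ by \eqref{decay}. Therefore
\[
L(1)=\ell_c(x),\qquad L'(1)=\ell_c(x)-\int_cq_\mu=\ell_c(x)-\int_cQ_\mu .
\]
It suffices to prove that $\ell_c(X_K)\le L(K)$. Indeed, equality holds at $K=1$, so the two sides then have the same derivative there.

Since $f_K$ is not Lipschitz for $K<1$, we have to check that $c\cap\mu$ contributes no length to $f_K(c)$. Two points of $\tilde\mu$ at a small distance $\delta$ are joined by an arc of the horocyclic foliation followed by an arc of a leaf, both of length $O(\delta)$. If the first arc crosses spikes at depths $b_j$, its length is $\sum_je^{-b_j}$ and its image has length $\sum_je^{-Kb_j}$. We have $e^{-b_j}=O(\delta)$, and by \eqref{count} at most $N$ of the $b_j$ lie in each interval $[n,n+1]$. So the image has length $O(\delta^{1/2})$. Thus $f_K$ is H\"older continuous on $\mu$, and $f_K(c\cap\mu)$ has Hausdorff dimension zero.

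Consequently, a lift to $\hyp$ of one period of $f_K(c)$ has one-dimensional Hausdorff measure at most $L(K)$. This lift is connected and its endpoints are at distance at least $\ell_c(X_K)$. Hence $\ell_c(X_K)\le L(K)$.
\end{proof}

\subsection{The unit ball and its exposed faces}

\begin{theorem}\label{hull}
The map $\mu\mapsto\vst_x(\mu)$ is continuous on the set of complete laminations and takes values in $\B_x$. We have
\[
\B_x=\conv\{\vst_x(\mu)\mid\mu\in\mcr\},
\]
and the exposed faces of $\B_x$ are exactly the sets $F_{|m|}$ with $m\in\ml$.
\end{theorem}

\begin{proof}
Continuity follows from Proposition \ref{variation}(3) and (4), since the forms $d\ell_c$ span $V^*$.

For $m\in\ml$, let $\hat m$ be the measure on $UX$ which is the product of the transverse measure and arc length, shared equally between the two orientations. It depends weakly continuously on $m$. Since $Q_\mu$ is continuous and weighted simple closed geodesics are dense, Proposition \ref{variation}(4) extends to
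\[
\ell_m(x)-d\ell_m(\vst_x(\mu))=\int Q_\mu\,d\hat m .
\]
The right-hand side is non-negative, so $\vst_x(\mu)\in\B_x$. By Proposition \ref{variation}(1), it vanishes if and only if $|m|\subset\mu$.

Let $\B'\subset\B_x$ be the convex hull in the statement, which is compact. By Theorem \ref{dual}, every non-zero linear form is some $d\ell_m$. It is at most $\ell_m(x)$ on $\B_x$, and the set of points of $\B'$ where it takes this value is the non-empty set $F_{|m|}$. Thus every linear form has the same maximum on $\B'$ as on $\B_x$. Hence $\B'=\B_x$, and the face exposed by $d\ell_m$ is $F_{|m|}$.
\end{proof}

\subsection{Comparing convex combinations}
Isolated non-compact leaves carry no transverse measure, so measured laminations do not detect them. We detect them with closed geodesics whose total distance from the lamination is small.

\begin{lemma}\label{closing}
Let $\lambda$ be chain-recurrent and let $u\in\hat\lambda$. There are closed geodesics $c_n$, with tangent vectors $u_n\to u$, such that $\int_{c_n}d(\cdot,\hat\lambda)\to0$.
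\end{lemma}

\begin{proof}
Take an $\eps$-track for $\lambda$, and let $e$ be the oriented branch which the leaf through $u$ follows as it passes through $u$. By (T2), a multicurve approximating $\lambda$ traverses $e$, so there is a closed train path through $e$. A shortest one uses each oriented branch at most once. By (T1), the corresponding closed geodesic passes within $2\eps$ of $u$. It is a union of at most $36g$ arcs, each of which has a lift $2\eps$-close, in position and direction, to a leaf of $\tilde\lambda$.

Parametrise such an arc by $s\in[0,T]$. The hyperbolic sine $y(s)$ of the signed distance to the leaf satisfies $y''=y$, and $y$ and $y'$ are $O(\eps)$ at both ends. Hence
\[
|y|+|y'|=O(\eps)\,(e^{-s}+e^{s-T}).
\]
So each arc contributes $O(\eps)$ to the integral, whatever its length. Now let $\eps\to0$.
\end{proof}

\begin{proposition}\label{comparison}
Let $\lambda$ be chain-recurrent. Suppose that
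\[
\sum_i\alpha_i\vst_x(\mu_i)=\sum_j\beta_j\vst_x(\nu_j),
\]
where both sides are convex combinations, with positive coefficients, of stretch vectors along complete laminations. If all the $\mu_i$ contain $\lambda$, then so do all the $\nu_j$.
\end{proposition}

\begin{proof}
Let $u\in\hat\lambda$, and take $c_n$ as in Lemma \ref{closing}. By Proposition \ref{variation}(4) and (2),
\[
\sum_j\beta_j\int_{c_n}Q_{\nu_j}=\sum_i\alpha_i\int_{c_n}Q_{\mu_i}\le C\int_{c_n}d(\cdot,\hat\lambda)\longrightarrow0 .
\]
Each $Q_{\nu_j}$ is continuous and non-negative, $u_n\to u$, and the lengths of the $c_n$ are bounded away from zero. Therefore $Q_{\nu_j}(u)=0$. This holds for every $u\in\hat\lambda$, so $\lambda\subset\nu_j$ by Proposition \ref{variation}(1).
\end{proof}

\section{Convex structures}

\subsection{Statements of results}
We can now prove the three theorems of \cite[\S4]{BOP}.

\begin{theorem}\label{face}
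The map $\lambda\mapsto F_\lambda$ is a bijection from the set of chain-recurrent geodesic laminations onto the set of faces of $\mathcal S_x$. Two faces $F_\lambda$ and $F_\nu$ meet if and only if $\lambda$ and $\nu$ have no transverse intersection, and then $F_\lambda\cap F_\nu=F_{\lambda\cup\nu}$.
\end{theorem}

\begin{theorem}\label{exposed}
The face $F_\lambda$ is exposed if and only if $\lambda$ is the support of a measured lamination.
\end{theorem}

\begin{theorem}\label{extreme}
The extreme points of $\mathcal S_x$ are exactly the stretch vectors along maximal chain-recurrent geodesic laminations.
\end{theorem}

\subsection{Proof of Theorem \ref{face}}
(1) \emph{Each $F_\lambda$ is a face.} It is convex and non-empty. It lies in $\mathcal S_x$, since it is contained in the exposed face $F_{|m|}$ for any $m\in\ml$ with $|m|\subset\lambda$. Suppose that $tw+(1-t)w'\in F_\lambda$, where $w,w'\in\B_x$ and $0<t<1$. By Theorem \ref{hull}, $w$ and $w'$ are convex combinations, with positive coefficients, of stretch vectors along elements of $\mcr$. By Proposition \ref{comparison}, all these laminations contain $\lambda$. Hence $w,w'\in F_\lambda$.

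(2) \emph{The face determines the lamination.} Suppose that $F_\lambda\subset F_\nu$. Let $\mu$ be any complete lamination containing $\lambda$, chain-recurrent or not. By Theorem \ref{hull}, $\vst_x(\mu)$ is a convex combination of stretch vectors along elements of $\mcr$, and by Proposition \ref{comparison} these contain $\lambda$. So $\vst_x(\mu)\in F_\lambda\subset F_\nu$. Applying Proposition \ref{comparison} again, we get $\nu\subset\mu$. By Lemma \ref{completion}(2), $\nu\subset\lambda$. In particular, $F_\lambda=F_\nu$ implies $\lambda=\nu$.

(3) \emph{Every face $F$ is some $F_\lambda$.} Consider the exposed faces given by Lemma \ref{slice}, and their limit $G$. By Theorem \ref{hull}, they have the form $F_{|m_n|}$. After passing to a subsequence, $|m_n|$ converges to a chain-recurrent lamination $\lambda$. By Lemma \ref{extension} and the continuity of stretch vectors, $F_{|m_n|}\to F_\lambda$. Thus $G=F_\lambda$, which is a face by (1). Lemma \ref{slice} gives $F=F_\lambda$.

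(4) \emph{Intersections.} Let $v\in F_\lambda\cap F_\nu$, and write $v$ as a convex combination, with positive coefficients, of stretch vectors along elements of $\mcr(\lambda)$. By Proposition \ref{comparison}, these laminations also contain $\nu$. So $\lambda$ and $\nu$ have no transverse intersection, and $v\in F_{\lambda\cup\nu}$. Conversely, if there is no transverse intersection, then $\lambda\cup\nu$ is chain-recurrent, and the non-empty set $F_{\lambda\cup\nu}$ lies in $F_\lambda\cap F_\nu$. \qed

\subsection{Proof of Theorem \ref{exposed}}
By Theorem \ref{hull}, $F_\lambda$ is exposed if and only if $F_\lambda=F_{|m|}$ for some $m\in\ml$. By Theorem \ref{face}, this means that $\lambda=|m|$. \qed

\subsection{Proof of Theorem \ref{extreme}}
An extreme point of the convex hull of a set belongs to that set. So by Theorem \ref{hull}, every extreme point is $\vst_x(\mu)$ for some $\mu\in\mcr$. Conversely, for $\mu\in\mcr$, the set $\{\vst_x(\mu)\}=F_\mu$ is a face. \qed

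\section{Harmonic stretch vectors}

By Theorem \ref{hull}, every unit vector lies in some $F_\lambda$. In \cite[Theorem 3.8]{BOP}, such a $\lambda$ is specified as the largest chain-recurrent sublamination of the lamination stretched by a harmonic stretch ray tangent to the vector. This is a special case of the following corollary.

For the comparison we use, as \cite{BOP} does, Thurston's concatenation theorem \cite[Theorem 8.5]{ThM}. It says that if an optimal Lipschitz homeomorphism from $x$ to $y$, of constant $e^t$, stretches the leaves of a chain-recurrent lamination $\lambda$ by $e^t$, then $x$ is joined to $y$ by finitely many stretch paths along elements of $\mcr(\lambda)$, of total length $t$.

\begin{corollary}
Let $(x_t)_{t\ge0}$ be a path with $x_0=x$ and with tangent vector $v$ at $t=0$. Suppose that for each $t$ there is a marking-preserving $e^t$-Lipschitz homeomorphism from $x$ to $x_t$ which takes the leaves of a chain-recurrent lamination $\lambda$ to geodesics and stretches them by $e^t$. Then $v\in F_\lambda$.
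\end{corollary}

\begin{proof}
The proof of Proposition \ref{variation}(3) takes place in $\hyp$ and involves $X$ only through the constant $N$, which is locally bounded on $\teich(S)$. It therefore applies when the Fuchsian group varies as well, and shows that $\vst_y(\mu)$ is continuous in $(y,\mu)$.

The given homeomorphisms are optimal, since they multiply the length of a measured sublamination of $\lambda$ by $e^t$. By the concatenation theorem, in a chart around $x$ the vector $(x_t-x)/t$ is an average of vectors $\vst_y(\mu)$, with $\mu\in\mcr(\lambda)$ and with $y$ at distance at most $t$ from $x$. As $\mcr(\lambda)$ is compact, the distance from these vectors to $F_\lambda$ tends to zero uniformly as $t\to0$. Since $F_\lambda$ is compact and convex, it contains $v$.
\end{proof}

\end{document}
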